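# Secrecy Capacity per Unit Feedback for Wiretap Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity of the wiretap channel with a secure rate-limited feedback link is known for physically degraded channels, where it is optimal to feed back a fresh key. It has remained open when the two receivers have independent noises, even to first order in the feedback rate. We determine this first-order behavior exactly. For every discrete memoryless channel with independent noises, the largest number of secret bits obtainable per feedback bit is a single-letter constant $S$ if the link is secure, and $S-1$ if it is public. Consequently, on channels with zero secrecy capacity without feedback, feeding back a key is strictly suboptimal except in degenerate cases. For the Gaussian channel with noise variances $\sigma_B^2>\sigma_E^2$ we find $S=\sigma_B^2/(\sigma_B^2-\sigma_E^2)$ at every transmit power. We also determine the secrecy capacity at all feedback rates to within a constant factor. The factor is absolute for Gaussian channels, and for discrete channels with positive transition probabilities it depends only on the smallest of them.

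## I. Introduction

The wiretap channel [1], [2] is the basic model of communication in the presence of an eavesdropper. Its secrecy capacity $C_0$ is zero whenever the eavesdropper, Eve, is less noisy than the intended receiver, Bob. Feedback from Bob to the transmitter, Alice, removes this obstruction. Ardestanizadeh, Franceschetti, Javidi and Kim [3] introduced the model with a secure feedback link of rate $R_f$. They showed that its secrecy capacity satisfies

$$\min\{C,R_f\}\le C_s(R_f)\le \max_{p(x)}\min\{I(X;Y),\ I(X;Y|Z)+R_f\},\tag{1}$$

where $C$ is the capacity of Bob's channel. In their scheme Bob sends a fresh key, so each feedback bit adds at most one secret bit. They proved this optimal for physically degraded channels. The problem is open for independent noises, where the upper bound in (1) generally does not even tend to $C_0$ as $R_f\to0$.

Our first result is a single-letter formula for $\lim_{R_f\to0}C_s(R_f)/R_f$, valid for every discrete memoryless channel with independent noises. We also obtain the limit when Eve overhears the feedback. In the optimal scheme, Alice hides a pulse in one of exponentially many slots, at a position that carries no message. Usually neither receiver can locate it. On rare occasions Bob's noise makes the pulse stand out, and he uses the feedback only to say when this happens.

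We then turn to the Gaussian channel with unit noise variance at Bob and variance $N<1$ at Eve. Here a secure feedback bit is worth exactly $1/(1-N)$ secret bits, and a public one is worth $N/(1-N)$. At $N=0.9$, for example, a secure bit yields ten secret bits.

Our remaining results concern arbitrary feedback rates. We determine $C_s(R_f)$ to within a constant factor for all Gaussian channels and all discrete channels with positive transition probabilities. This gives the order of growth when the slope is infinite. It is $R_f^{1/2}$ for statistically equivalent receivers and $R_f^{2/3}$ in a simple binary example.

There is a substantial literature on feedback and secrecy. Output feedback was studied in [4], and the model of [3] was extended to channels with state in [5]. Schemes that extract keys from generalized feedback or compress the channel output appear in [6] and in the survey [7]. Quantized Gaussian feedback is treated in [8], and [9] recovers the key-rate part of the upper bound in (1) from dependence balance. To our knowledge, none of these works determines the slope for independent noises. Closest in spirit are the formulas of Liu, Cuff and Verdú [13], [14] for key bits per communication bit in the source model [10]–[12]. There the observations are i.i.d., whereas here Alice may use any code and adapt it to the feedback.

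Several of our tools have known antecedents. Pulse-position signaling is used in Verdú's capacity per unit cost [15], and discarding blocks that Bob finds unreliable goes back to Maurer [10]. Our tensorization lemma extends the corresponding property of the less noisy order [16]. The observation that a short description can change the law of the noise only slightly underlies the relay converses in [18], [19]. The first of these also uses reverse hypercontractivity.

### Organization

Section II gives the model. Section III treats the slope for discrete channels, and Section IV treats it for Gaussian channels. Section V covers arbitrary feedback rates. Two extensions follow in Section VI, and Section VII lists what remains open.

## II. Model

Logarithms are natural, $h_2$ is the binary entropy function, and $[1:J]=\{1,\dots,J\}$. The output law of a channel $W$ under input law $\nu$ is $\nu W$. We write $D(\tilde W\|W|\mu)$ for the average of $D(\tilde W(\cdot|x)\|W(\cdot|x))$ over $x\sim\mu$.

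### A. Channels

A *discrete* wiretap channel has finite alphabets and transition law $W(y|x)V(z|x)$. Bob observes $Y$ and Eve observes $Z$. We assume that $W$ has capacity $C>0$.

In the *Gaussian* channel, $Y=X+G$ and $Z=X+\sqrt N\,G'$, where $G,G'$ are independent standard normals and $N>0$. The input satisfies $\mathsf E\|X^n\|^2\le nP$ with $P>0$.

### B. Codes with Feedback

Let $\Omega$ consist of a uniform message $M$ of rate $R$ and Alice's private randomness. Let $\Gamma$ be Bob's private randomness. Before channel use $i$, Bob sends $F_i\in\mathcal F_i$, a function of $(Y^{i-1},\Gamma)$, where $\sum_{i=1}^n\log|\mathcal F_i|\le nR_f$. The input $X_i$ is a function of $(\Omega,F^i)$, and Bob decodes from $(Y^n,\Gamma)$. Write $F=F^n$.

The capacity $C_s(R_f)$ with *secure* feedback is the supremum of rates achievable with vanishing error probability and $I(M;Z^n)=o(n)$. The capacity $C_p(R_f)$ with *public* feedback requires $I(M;Z^n,F)=o(n)$ instead.

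Idling for part of the time gives $C_s(\theta R_f)\ge\theta C_s(R_f)$ for $0<\theta\le1$, and likewise for $C_p$. Hence

$$\lim_{R_f\to0}\frac{C_s(R_f)}{R_f}=\sup_{R_f>0}\frac{C_s(R_f)}{R_f},$$

and the same holds for $C_p$.

## III. Discrete Memoryless Channels

### A. Result for Discrete Channels

Let $S$ be the smallest $s\ge1$ such that

$$D(\mu\tilde W\|\nu W)\le D(\mu V\|\nu V)+s\,D(\tilde W\|W|\mu)\tag{2}$$

for all input laws $\mu\ll\nu$ and all channels $\tilde W$ with $\tilde W(\cdot|x)\ll W(\cdot|x)$. Set $S=\infty$ if no such $s$ exists.

**Theorem 1.** For every discrete wiretap channel,

$$\lim_{R_f\to0}\frac{C_s(R_f)}{R_f}=S,\qquad \lim_{R_f\to0}\frac{C_p(R_f)}{R_f}=S-1.$$

**Remark 1.** With $\tilde W=W$, inequality (2) says that Eve is less noisy than Bob. Thus $S=\infty$ when $C_0>0$, as it must be.

**Remark 2.** We have $S=1$ if and only if $I(X;Y|Z)=0$ for every input law. Sufficiency follows from (1). Conversely, suppose $I(X;Y|Z)>0$ under $\nu$. Then some $y$ has a posterior $\mu=P_{X|Y=y}$ with $D(\mu\|\nu)>D(\mu V\|\nu V)$. Let $\tilde W$ output $y$ on the support of $\mu$. Then $D(\mu\tilde W\|\nu W)=D(\mu\|\nu)+D(\tilde W\|W|\mu)$, so (2) fails at $s=1$.

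### B. Outline of the Scheme

All our schemes are built from *frames*. In a frame, Alice draws an index $K\in[1:J]$ and sends a random input of length $\ell$ that depends on $K$. From his output, Bob computes a flag $\Phi\in\{0,1\}$ and an estimate $\hat K\in[1:J]$. Put $A=\Phi K$ and $B=\Phi\hat K$. In the Gaussian case, the frame must have average power at most $P$.

The flags are fed back, and the indices of the flagged frames are distilled into a key.

**Lemma 1.** Suppose $h>H(\Phi)$, $\ 0<k<H(A|Z^\ell,\Phi)-H(A|B)$, and $\ell'>\ell+(k+H(A|B))/C$. Then $C_p(h/\ell')\ge k/\ell'$. The same holds for $C_s$ with $H(A|Z^\ell)$ in place of $H(A|Z^\ell,\Phi)$.

*Proof.* We use one-way key agreement by random binning [10], [11]. Let $(A_j,B_j,E_j)$, $j\le m$, be i.i.d., with $A_j,B_j$ finite-valued and $E_j$ arbitrary, and let $0<k<H(A|E)-H(A|B)$. For all small $\epsilon>0$, there are two functions of $A^m$:

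- a bin index of $m(H(A|B)+\epsilon)$ nats, which together with $B^m$ determines $A^m$ with vanishing error probability;
- a key of $mk$ nats, whose entropy given the bin index and $E^m$ is $mk-o(m)$.

Run $m$ independent frames, and let Bob compress the flags into $mh$ nats. Take $E=(Z^\ell,\Phi)$ for public feedback and $E=Z^\ell$ for secure feedback. Alice computes the bin index and the key, and adds the key to her message. She sends the index and this sum with an ordinary channel code of length $m(\ell'-\ell)$.

Even if Eve learns both, the leakage is $o(m)$. Errors in recovering the flags have vanishing probability, so by Fano's inequality they add only $o(m)$ to the leakage. ∎

### C. Achievability Scheme

If $S=1$, use (1). Otherwise fix $1\le s<S$ and a triple $(\nu,\mu,\tilde W)$ violating (2). By continuity we may take $\mu$ rational. Write

$$D_Y=D(\mu\tilde W\|\nu W),\qquad D_Z=D(\mu V\|\nu V),\qquad D_W=D(\tilde W\|W|\mu),$$

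so that $D_Y-D_Z>sD_W$. Fix $\epsilon>0$ with $4\epsilon<D_Y-D_Z-D_W$. Let $d\to\infty$ through lengths for which $\mu$ is a type.

*Encoding.* A frame consists of $J=\lfloor e^{d(D_Y-D_W-3\epsilon)}\rfloor$ slots of length $d$, and $K$ is uniform. Slot $K$ carries a uniformly random sequence of type $\mu$. All other symbols are i.i.d. with law $\nu$.

*Decoding.* Let

$$\mathcal B=\Big\{y^d:\ \sum_{i=1}^d\log\frac{\mu\tilde W(y_i)}{\nu W(y_i)}\ge d(D_Y-\epsilon)\Big\}.$$

Bob sets $\Phi=1$ if the output of some slot lies in $\mathcal B$, and takes $\hat K$ to be the first such slot.

*Probability of Error.* The set $\mathcal B$ is permutation invariant, so $\pi=W^d(\mathcal B|x^d)$ is the same for all $x^d$ of type $\mu$. By the law of large numbers, $\tilde W^d(\mathcal B|x^d)\to1$. Data processing gives

$$dD_W\ge\tilde W^d(\mathcal B|x^d)\log(1/\pi)-\log2,$$

so $\pi\ge e^{-d(D_W+\epsilon)}$ for large $d$.

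By Markov's inequality, $(\nu W)^d(\mathcal B)\le e^{-d(D_Y-\epsilon)}$. Hence a false alarm, meaning that a slot other than $K$ falls in $\mathcal B$, has probability at most

$$Je^{-d(D_Y-\epsilon)}\le\pi e^{-d\epsilon}.$$

*Equivocation.* Let $\Phi^\circ$ indicate that slot $K$ falls in $\mathcal B$. Its conditional mean given $K$ and the whole input is $\pi$. Since the noises are independent, $\Phi^\circ$ is independent of $(K,Z^\ell)$.

Without a false alarm, $\Phi=\Phi^\circ$ and $A=B=\Phi^\circ K$. By Fano's inequality, these substitutions change the entropies below by $O(d\pi e^{-d\epsilon})=o(\pi)$. Therefore

$$\begin{aligned}
H(A|B)&=o(\pi), & H(A|Z^\ell,\Phi)&=\pi H(K|Z^\ell)+o(\pi),\\
H(\Phi)&=h_2(\pi)+o(\pi), & H(A|Z^\ell)&=h_2(\pi)+\pi H(K|Z^\ell)+o(\pi).
\end{aligned}$$

Let $P^*$ be the law of Eve's output in slot $K$. The uniform law on the type class is at most $(d+1)^{|\mathcal X|}\mu^d$, so $P^*\le(d+1)^{|\mathcal X|}(\mu V)^d$. Each marginal of $P^*$ is $\mu V$. Comparing $Z^\ell$ with an i.i.d. sequence of law $\nu V$ gives

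$$I(K;Z^\ell)\le D(P^*\|(\nu V)^d)\le dD_Z+|\mathcal X|\log(d+1).$$

Thus $H(K|Z^\ell)\ge d(D_Y-D_Z-D_W-3\epsilon)-o(d)$.

Apply Lemma 1 with

$$h=h_2(\pi)+\pi\le\pi\big(2+d(D_W+\epsilon)\big).$$

For public feedback take $k=\pi(H(K|Z^\ell)-2)$. For secure feedback this value can be increased by $h$. Letting $d\to\infty$, the public slope is at least

$$\frac{D_Y-D_Z-D_W-3\epsilon}{D_W+\epsilon},$$

and the secure slope is at least this quantity plus one. Now let $\epsilon\to0$ and then $s\uparrow S$. ∎

### D. Converse

The following lemma is proved in the Appendix.

**Lemma 2.** If (2) holds for $(W,V)$, then it holds for $(W^n,V^n)$ with the same $s$. The laws $\mu,\nu$ and the channel $\tilde W$ need not be products.

Assume $S<\infty$ and fix a code. Let $\lambda(f|y^n)$ be the probability, over $\Gamma$, that Bob's rules produce the feedback $f$ from the sequence $y^n$. Writing $x^n=x^n(\omega,f)$, the joint law is

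$$P(\omega,f,y^n,z^n)=P(\omega)\,\lambda(f|y^n)\,W^n(y^n|x^n)\,V^n(z^n|x^n).\tag{3}$$

The joint law of $(\Omega,\Gamma)$ also factors once $(F,Y^n)$ is fixed. Hence Fano's inequality gives $H(M|Y^n,F)=o(n)$. Put

$$\Delta_n=I(M;Y^n|F)-I(M;Z^n|F).$$

The secrecy conditions, together with $H(M|Z^n)\le H(F)+H(M|Z^n,F)$, give

$$nR\le\Delta_n+o(n)\ \ \text{(public)},\qquad nR\le nR_f+\Delta_n+o(n)\ \ \text{(secure)}.\tag{4}$$

It remains to show that $\Delta_n\le(S-1)nR_f$.

Let $\beta=-\mathsf E\log\lambda(F|Y^n)\ge0$. By (3),

$$\tau:=\mathsf E\,D\big(P_{Y^n|\Omega,F}\,\big\|\,W^n(\cdot|X^n)\big)=H(F|\Omega)-\beta\le nR_f.\tag{5}$$

For each $f$, let $\nu_f$ be the law of $x^n(\Omega,f)$ under the *unconditional* law of $\Omega$. Then $P(f,y^n)=\lambda(f|y^n)\,\nu_fW^n(y^n)$, and therefore

$$\mathsf E\,D(P_{Y^n|M,F}\|\nu_FW^n)=I(M;Y^n|F)+H(F)-\beta.\tag{6}$$

The laws $P_{Z^n|F=f}$ and $\nu_fV^n$ are the images of $P_{\Omega|F=f}$ and $P_\Omega$ under one channel. By data processing,

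$$\mathsf E\,D(P_{Z^n|M,F}\|\nu_FV^n)\le I(M;Z^n|F)+I(\Omega;F).\tag{7}$$

For each value of $(M,F)$, apply Lemma 2 with $\nu=\nu_F$, $\mu=P_{X^n|M,F}$ and $\tilde W=P_{Y^n|X^n,M,F}$. By (3), $\mu V^n=P_{Z^n|M,F}$. By convexity, the average of $D(\tilde W\|W^n|\mu)$ is at most $\tau$. Combining this with (5)–(7),

$$\Delta_n\le S\tau+I(\Omega;F)-H(F)+\beta=(S-1)\tau\le(S-1)nR_f.\tag{8}$$

This proves Theorem 1. ∎

## IV. Gaussian Channels

### A. Result for the Gaussian Channel

**Theorem 2.** For every $P>0$ and $N<1$,

$$\lim_{R_f\to0}\frac{C_s(R_f)}{R_f}=\frac1{1-N},\qquad\lim_{R_f\to0}\frac{C_p(R_f)}{R_f}=\frac N{1-N}.$$

For $N\ge1$, both limits are infinite.

### B. Proof of Theorem 2

*Achievability.* Use the scheme of Section III-C with $\nu$ concentrated at $0$, $\mu$ concentrated at a point $x>0$, and $\tilde W(\cdot|x)=\mathcal N(x+1,1)$. Then

$$D_Y=\frac{(x+1)^2}2,\qquad D_Z=\frac{x^2}{2N},\qquad D_W=\frac12.$$

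These divergences are finite, so the analysis applies unchanged. The frame has average power $x^2/J$, which tends to zero.

For $N<1$, the choice $x=N/(1-N)$ gives $(D_Y-D_Z)/D_W=1/(1-N)$. For $N\ge1$, this ratio is unbounded in $x$.

*Converse.* Let $\gamma_\sigma=\mathcal N(0,\sigma I_n)$. The next lemma replaces Lemma 2.

**Lemma 3.** For $0<\sigma<1$, all laws $\mu,\nu$ on $\mathbb R^n$, and all channels $\tilde W$,

$$D(\mu\tilde W\|\nu*\gamma_1)\le D(\mu*\gamma_\sigma\|\nu*\gamma_\sigma)+\frac{D(\tilde W\|W^n|\mu)}{1-\sigma}.$$

*Proof.* Let $\varphi$ be bounded and measurable. Put $p=1-\sigma$ and $\psi=\log(e^\varphi*\gamma_p)$. Borell's reverse hypercontractive inequality [17], with exponents $0$ and $p$, states that for $G\sim\gamma_1$ and every $x$,

$$\frac1p\log\mathsf E\,e^{p\varphi(x+G)}\le\mathsf E\,\psi(x+\sqrt\sigma\,G).$$

Apply the Donsker–Varadhan inequality to $p\varphi$ for each $x$, and average over $\mu$. This gives

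$$\int\varphi\,d(\mu\tilde W)\le\frac1pD(\tilde W\|W^n|\mu)+\int\psi\,d(\mu*\gamma_\sigma).$$

Subtract $\log\int e^\varphi d(\nu*\gamma_1)=\log\int e^\psi d(\nu*\gamma_\sigma)$ from both sides. By Donsker–Varadhan again, the two terms involving $\psi$ total at most $D(\mu*\gamma_\sigma\|\nu*\gamma_\sigma)$. Taking the supremum over $\varphi$ proves the lemma. ∎

Steps (3)–(8) hold with densities in place of probabilities. Lemma 3 with $\sigma=N$ now completes the proof of Theorem 2. ∎

## V. Arbitrary Feedback Rates

### A. Results for Arbitrary Rates

For a discrete channel, define

$$r(R_f)=\sup\Big\{I(U;Y|Q):\ I(U;Z|Q)-I(U;Y|Q)\le\sqrt{R_f\,I(U;Y|Q)}\Big\},$$

where $Q,U$ are finite-valued and $(Q,U)-X-(Y,Z)$ is a Markov chain.

**Theorem 3.** Suppose all entries of $W$ and $V$ are at least $w>0$. For all $R_f>0$, the capacity $C_s(R_f)$ equals

$$\min\Big\{C,\ C_0+R_f+\sqrt{R_f\,r(R_f)}\Big\}$$

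to within a factor depending only on $w$.

**Theorem 4.** For the Gaussian channel, put $\delta=\max\{1-N,0\}$ and $\rho=P/(1+P)$. For all $P,N,R_f>0$, the capacity $C_s(R_f)$ equals

$$\min\Big\{C,\ C_0+R_f+\frac{R_f}{\delta+\sqrt{R_f/\rho}}\Big\}$$

to within an absolute constant factor.

The rates $C_0$ and $\min\{C,R_f\}$ are achievable. For the lower bounds, it therefore suffices to treat the last term in each sum.

### B. A Scheme Based on Typical Fluctuations

Here Bob flags a constant fraction of the frames. Given $(Q,U,X)$, with $\mathsf EX^2\le P$ in the Gaussian case, put

$$i_B=\log\frac{P(Y|U,Q)}{P(Y|Q)},\qquad i_E=\log\frac{P(Z|U,Q)}{P(Z|Q)}.$$

Let $r=\mathsf Ei_B$, $\ \bar i_B=\mathsf E[i_B|Q,U,X]$, and $v=\operatorname{Var}(i_B|Q,U,X)$.

**Lemma 4.** Let $\Lambda\ge1$. Suppose that $0<r\le\Lambda$, $\ v\le\Lambda$ and $\mathsf Ev\ge r/\Lambda$. Suppose also that $\mathsf Ei_B^2$, $\mathsf Ei_E^2$ and $\mathsf E|i_B-\bar i_B|^3$ are at most $\Lambda r$. If $\mathsf Ei_E-r\le\sqrt{R_fr}$, then

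$$C_s(R_f)\ge c_\Lambda\min\{C,\sqrt{R_fr}\},$$

where $c_\Lambda>0$ depends only on $\Lambda$.

*Proof.* By (1), we may assume that $r/R_f$ exceeds any given constant depending on $\Lambda$. In particular, $R_f\le1$. Put $d=\lceil1/R_f\rceil\le2/R_f$ and $t=\sqrt{dr}$. Then $t$ is large and $d\,\mathsf Ei_E\le t^2+2t$.

Let $\Sigma_B,\Sigma_E$ be the sums of $i_B,i_E$ over $d$ independent letters, and put $b=4\sqrt\Lambda$. By the inequalities of Chebyshev and Markov, each of the following fails with probability at most $1/16$:

- $\Sigma_E\le t^2+(b+2)t$;
- $\sum\bar i_B\ge t^2-bt$;
- $\sum v\ge t^2/(2\Lambda)$, since $\sum v$ has variance at most $\Lambda^2t^2$;
- the conditional third absolute moments of $i_B-\bar i_B$ sum to at most $16\Lambda t^2$.

These events depend only on $(Q^d,U^d,X^d,Z^d)$, given which the $Y_i$ are independent with laws $W(\cdot|X_i)$. When all four hold, the Berry–Esseen theorem shows that $\Sigma_B\ge t^2+(b+6)t$ with conditional probability at least

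$$\mathsf P\{G\ge(2b+6)\sqrt{2\Lambda}\}-O_\Lambda(1/t).$$

Set $J=\lceil e^{t^2+(b+4)t}\rceil$. It follows that

$$\mathcal E=\{\Sigma_B\ge\log J+t,\ \ \Sigma_E\le\log J-2t\}$$

has probability at least some $p_0=p_0(\Lambda)>0$.

*Codebook Generation.* Draw $Q^d$ i.i.d., and draw $J$ codewords $U^d(j)$ independently from $\prod_i P(u_i|Q_i)$.

*Encoding.* Alice picks $K$ uniformly and generates $X^d$ from $U^d(K)$ through $P(x|u,q)$.

*Decoding.* Bob sets $\Phi=1$ if some codeword has information density at least $\log J+t$ with $Y^d$. He takes $\hat K$ to be the first such index.

*Probability of Error.* By Markov's inequality, the probability $p_{\rm fa}$ that a wrong codeword passes has mean at most $e^{-t}$. Hence some codebook satisfies

$$\mathsf P(\mathcal E)-\tfrac12p_0e^tp_{\rm fa}\ge\tfrac12p_0.$$

Fix it. Then $\mathsf P(\mathcal E)\ge p_0/2$ and $p_{\rm fa}\le2e^{-t}/p_0$. Fano's inequality gives $H(A|B)\le1$.

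*Equivocation.* On $\mathcal E$ we have $\Phi=1$ and

$$P(K|Z^d)\le e^{-2t}\,\frac{\prod_iP(Z_i|Q_i)}{P(Z^d)}.$$

Here $P(Z^d)$ is the output law of the fixed codebook. The last ratio has mean at most one, so it exceeds $e^t$ with probability at most $e^{-t}$. Therefore

$$H(A|Z^d,\Phi)\ge\mathsf E\Big[\Phi\log\frac1{P(K|Z^d)}\Big]-\log2\ge t\Big(\frac{p_0}2-e^{-t}\Big)-\log2.$$

Since $r\le C$, Lemma 1 applies with $k=p_0t/4$, $h=1$ and $\ell'=2d$. The feedback rate is $1/(2d)\le R_f$, and the secrecy rate is $p_0t/(8d)\ge p_0\sqrt{R_fr}/12$. ∎

### C. Proof of Theorem 3

Put $L=\log(1/w)$, so that $|i_B|,|i_E|\le L$. For $|u|\le L$,

$$\frac{u^2}{2+L}\le u-1+e^{-u}\le\frac{u^2}{2w}.$$

Let $a=a(U,Q)$ be the maximum of $|i_B|$ over $y$. Since $e^{-i_B}$ and $e^{-i_E}$ have conditional mean one given $(U,Q)$,

$$w\,\mathsf Ea^2\le\mathsf Ei_B^2\le(2+L)r,\qquad\mathsf Ei_E^2\le(2+L)\mathsf Ei_E,\qquad r\le\frac{\mathsf Ea^2}{2w}.\tag{9}$$

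*Achievability.* Take a feasible $(Q,U,X)$ in the definition of $r(R_f)$. If $r\le R_f$, use (1). Otherwise $\mathsf Ei_E\le2r$.

As a function of $y$, the density $i_B$ takes both a nonnegative and a nonpositive value, so its range is at least $a$. Every $y$ has probability at least $w$, so $v\ge wa^2/2$. Thus $\mathsf Ev\ge w^2r$. The other hypotheses of Lemma 4 follow from (9) and $|i_B|\le L$, with $\Lambda$ depending only on $w$.

*Converse.* Feedback does not increase the capacity of $W$, so $R\le C$. Let $T$ be an independent uniform index in $[1:n]$, and set

$$U=M,\qquad Q=(F,Y^{T-1},Z_{T+1}^n,T),\qquad(X,\tilde Y,Z)=(X_T,Y_T,Z_T).$$

The Csiszár sum identity gives $\Delta_n/n=I(U;\tilde Y|Q)-I(U;Z|Q)$.

Let $Y$ be a fresh output of $W$ with input $X$. By (3), $(Q,U)-X-(Y,Z)$ is a Markov chain. By (5), the chain rule and convexity,

$$\mathsf E\,D(P_{\tilde Y|U,Q}\|P_{Y|U,Q})\le R_f.$$

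Put $r=I(U;Y|Q)$ and $g=I(U;Z|Q)-r$. The inequalities of Pinsker and Cauchy–Schwarz give

$$I(U;\tilde Y|Q)\le\mathsf E\,D(P_{\tilde Y|U,Q}\|P_{Y|Q})\le R_f+r+\sqrt{2R_f\,\mathsf Ea^2}.$$

With $\alpha=\sqrt{2(2+L)/w}$, it follows from (4) and (9) that

$$R\le2R_f+\alpha\sqrt{R_fr}-g+o(1).$$

There are three cases.

- If $g\le\sqrt{R_fr}$, then $r\le r(R_f)$, and $-g\le C_0$ by [2].
- If $g\ge\alpha\sqrt{R_fr}$, then $R\le2R_f+o(1)$.
- Otherwise, time sharing with a constant input scales $(r,g)$ by $\alpha^{-2}$ and makes it feasible. Hence $r\le\alpha^2r(R_f)$.

In every case, $R\le C_0+2R_f+\alpha^2\sqrt{R_f\,r(R_f)}+o(1)$. ∎

### D. Proof of Theorem 4

*Achievability.* If $\delta\ge1/2$, the last term is at most $2R_f$. Increasing $N$ only weakens Eve, so we may assume $1/2<N\le1$.

Let $Q\sim\mathrm{Ber}(\theta)$. Let $X=U$ be uniform on $\{\pm\sqrt\rho\}$ when $Q=1$, and zero otherwise. Write $I(u)$ for the mutual information of binary antipodal signaling at signal-to-noise ratio $u$. This function is concave [20], so

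$$I(1)\,\theta\rho\le r=\theta I(\rho)\le\theta\rho/2,\qquad\mathsf Ei_E-r\le(1/N-1)r\le2\delta r.$$

Choose $\theta$ so that $r=\min\{I(\rho),R_f/(4\delta^2)\}$. Then $\mathsf Ei_E-r\le\sqrt{R_fr}$. Moreover, $\sqrt{R_fr}$ is at least an absolute constant times $R_f/(\delta+\sqrt{R_f/\rho})$.

On $\{Q=1\}$, the densities $i_B$ and $i_E$ are distributed as $\chi(\rho+\sqrt\rho\,G)$ and $\chi(\rho/N+\sqrt{\rho/N}\,G')$, where $\chi(u)=\log\frac2{1+e^{-2u}}$. Since $\chi(0)=0$ and $0<\chi'<2$, the moments in Lemma 4 are $O(\theta\rho)$, and $v\le4$.

Also $\chi'\ge1$ on $(-\infty,0]$. Gaussian integration by parts and Cauchy–Schwarz therefore give, on $\{Q=1\}$,

$$v\ge\rho\,\big(\mathsf E\chi'(\rho+\sqrt\rho\,G)\big)^2\ge\rho\,\mathsf P\{G\le-1\}^2.$$

Thus Lemma 4 applies with an absolute $\Lambda$.

*Converse.* Again $R\le C$. Fix $\sigma\in(0,1)$ with $\sigma\le N$. Introduce an output $Z_\sigma$ with noise variance $\sigma$, of which $Z$ is a degraded version. Lemma 3 and (8) give

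$$I(M;Y^n|F)\le I(M;Z_\sigma^n|F)+\frac{\sigma}{1-\sigma}\,nR_f.$$

Linear estimation of $Z^n_\sigma$ from $Z^n$ and the Gaussian maximum entropy property give

$$I(M;Z_\sigma^n|F)-I(M;Z^n|F)\le I(X^n;Z_\sigma^n|Z^n)\le\frac n2\log\frac{1+P/\sigma}{1+P/N}.$$

Hence, by (4),

$$C_s(R_f)\le\frac{R_f}{1-\sigma}+\frac12\log\frac{1+P/\sigma}{1+P/N}.\tag{10}$$

If $\delta\ge\min\{1/2,\sqrt{R_f/\rho}\}$, take $\sigma=N$. The bound is then $R_f/\delta$, which is at most twice the sum in the theorem.

Otherwise take $\sigma=1-\delta-u$ with $u=\frac14\min\{1,\sqrt{R_f/\rho}\}$. Then $\sigma\ge1/4$, and (10) is at most

$$R_f/u+C_0+8u\rho\le C_0+6\max\{R_f,\sqrt{R_f\rho}\}.$$

In this case $\sqrt{R_f\rho}\le2R_f/(\delta+\sqrt{R_f/\rho})$, which completes the proof. ∎

### E. Example: Channels with Infinite Slope

If $W=V$ has positive entries, then $r(R_f)=C$, so $C_s(R_f)=\Theta(R_f^{1/2})$ as $R_f\to0$. The same order holds for the Gaussian channel with $N=1$.

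Other exponents also occur. Let $0<\eta_1<\eta_2<1$, and let $W$ be binary symmetric with crossover probability $(1-\eta_1)/2$. Let $V$ be binary symmetric with crossover probability $(1-\eta_2)/2$, followed by erasure with probability $1-\eta_1^2/\eta_2^2$.

Put $\xi=\mathsf E[(-1)^X|U,Q]$ and $\bar\xi=\mathsf E[\xi|Q]$. The quantities $r=I(U;Y|Q)$ and $g=I(U;Z|Q)-r$ have the form $\mathsf E[\phi(\xi)-\phi(\bar\xi)]$. The corresponding second derivatives $\phi''(\xi)$ are

$$\frac{\eta_1^2}{1-\eta_1^2\xi^2}\qquad\text{and}\qquad\frac{\eta_1^2(\eta_2^2-\eta_1^2)\,\xi^2}{(1-\eta_1^2\xi^2)(1-\eta_2^2\xi^2)}.$$

So $r$ has the order of $\mathsf E(\xi-\bar\xi)^2$. By Taylor's formula, $g$ is at least a positive multiple of $\mathsf E(\xi-\bar\xi)^4$, and hence of $r^2$. A symmetric two-point $\xi$ attains this order. Thus $C_0=0$ and $r(R_f)=\Theta(R_f^{1/3})$, and Theorem 3 gives

$$C_s(R_f)=\Theta(R_f^{2/3}).$$

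## VI. Extensions

### A. Parallel Channels and a Public Forward Link

Two discrete wiretap channels with constants $S_1,S_2$, used in parallel, have $S=\max\{S_1,S_2\}$. The upper bound holds because the proof of Lemma 2 does not require identical channels. The lower bound follows by holding one input fixed.

A noiseless link observed by both receivers has $S=1$. Hence a public forward link of any finite rate leaves both slopes in Theorem 1 unchanged.

### B. Vector Gaussian Channels

Suppose Bob and Eve observe a vector input in independent Gaussian noises with positive definite covariances $\Sigma_1$ and $\Sigma_2$. Then Theorem 2 holds with $N$ equal to the largest eigenvalue of $\Sigma_1^{-1}\Sigma_2$.

Indeed, a linear change of coordinates makes $\Sigma_1=I$ and $\Sigma_2$ diagonal. Eve can add noise to reach covariance $NI$, so Lemma 3 gives the converse. Pulses along a coordinate where her noise variance is $N$ give achievability.

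## VII. Discussion

The two halves of Theorem 1 rest on the same trade-off. By (5), conditioning on the feedback changes the law of Bob's noise by at most $nR_f$ in relative entropy. Conversely, Bob can obtain any prescribed change by waiting for it, and reporting its occurrence costs its relative entropy. This cost is incurred whether or not Eve listens, and securing the link adds exactly one to the slope.

Three questions remain open. At positive feedback rates we have determined the capacity only up to constants, which we have not optimized. When $C_0>0$, our results approximate the total capacity but do not give the exact slope of the gain $C_s(R_f)-C_0$. Finally, Lemma 2 uses the independence of the noises, and we do not know a single-letter formula for general correlated noises.

## Appendix: Proof of Lemma 2

Define two laws on $(X^n,Y^n,Z^n)$ by $P=\nu\times W^n\times V^n$ and $\tilde P=\mu\times\tilde W\times V^n$. Then $\tilde P\ll P$. Let $T_i=(Y^{i-1},Z_{i+1}^n)$. Replacing $Z_i$ by $Y_i$ one coordinate at a time and using the chain rule,

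$$D(\tilde P_{Y^n}\|P_{Y^n})-D(\tilde P_{Z^n}\|P_{Z^n})=\sum_{i=1}^n\tilde{\mathsf E}\Big[D(\tilde P_{Y_i|T_i}\|P_{Y_i|T_i})-D(\tilde P_{Z_i|T_i}\|P_{Z_i|T_i})\Big].$$

Fix a value of $T_i$, and put $\nu'=P_{X_i|T_i}$, $\ \mu'=\tilde P_{X_i|T_i}$ and $\tilde W'=\tilde P_{Y_i|X_i,T_i}$. The four laws in the bracket are, in order, $\mu'\tilde W'$, $\nu'W$, $\mu'V$ and $\nu'V$. By (2), the $i$th summand is at most

$$s\,\tilde{\mathsf E}\,D\big(\tilde P_{Y_i|X_i,T_i}\,\big\|\,W(\cdot|X_i)\big)\le s\,\tilde{\mathsf E}\,D\big(\tilde P_{Y_i|X^n,Y^{i-1}}\,\big\|\,W(\cdot|X_i)\big).$$

The last step uses convexity and the conditional independence of $Y^n$ and $Z^n$ given $X^n$ under $\tilde P$. By the chain rule, the right sides sum to $s\,D(\tilde W\|W^n|\mu)$. ∎
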